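\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Symmetric hyperbolicity of conformal viscous hydrodynamics]
{Local well-posedness of first-order conformal viscous hydrodynamics
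by symmetric hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bemfica, Disconzi, Rodriguez, and Shao showed that the causal first-order
equations of a conformal relativistic viscous fluid are locally well-posed
in $H^r$, $r>7/2$. We give a short proof of their theorem. The principal part
of the equations is shown to have an explicit positive energy current, over
the full range of parameters. This current turns the equations into a
symmetric hyperbolic system in the sense of Friedrichs. The argument needs no
characteristic roots, pseudodifferential symmetrizers, or Gevrey solutions.

\bigskip

\noindent\textbf{Keywords:} relativistic viscous fluids; symmetric hyperbolic
systems; energy currents; local well-posedness.

\bigskip

\noindent\textbf{Mathematics Subject Classification (2020):}
Primary: 35Q75; Secondary: 35L40, 35L72, 35Q35.
\end{abstract}

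\maketitle
\tableofcontents

\section{Introduction}

Viscous relativistic fluids are used to model heavy-ion collisions and neutron
star mergers, and finding equations for them that are causal, stable, and
solvable has been a long-standing problem (see the survey \cite{Survey}). The
subject of this note is the Cauchy problem for the conformal theory of Bemfica,
Disconzi, and Noronha \cite{BDN}.

Let $g$ be the Minkowski metric on $\bR\times\bT^3$, with standard coordinates
$x^0=t,x^1,x^2,x^3$. The fluid has an energy density $\varepsilon>0$ and a
four-velocity $u$, that is, a future-directed vector field with
\begin{equation}\label{E:unit}
g_{\alpha\beta}u^\alpha u^\beta=-1.
\end{equation}
Its temperature $\theta>0$ is defined by $\varepsilon=\varepsilon_0\theta^4$,
where $\varepsilon_0$ is a positive constant. Writing
$\Pi_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$, the energy-momentum
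tensor is
\begin{equation}\label{E:T}
\cT_{\alpha\beta}
=(\varepsilon+A)\bigl(u_\alpha u_\beta+\tfrac13\Pi_{\alpha\beta}\bigr)
-\eta\sigma_{\alpha\beta}+u_\alpha Q_\beta+u_\beta Q_\alpha,
\end{equation}
with
\begin{align*}
A&=3\chi\bigl(\theta^{-1}u^\mu\partial_\mu\theta
   +\tfrac13\partial_\mu u^\mu\bigr),\\
Q_\alpha&=\lambda\bigl(\theta^{-1}\Pi_\alpha^\mu\partial_\mu\theta
   +u^\mu\partial_\mu u_\alpha\bigr),\\
\sigma_{\alpha\beta}&=\Pi_\alpha^\mu\partial_\mu u_\beta
   +\Pi_\beta^\mu\partial_\mu u_\alpha
   -\tfrac23\Pi_{\alpha\beta}\partial_\mu u^\mu .
\end{align*}
The transport coefficients $\eta,\chi,\lambda$ are given functions of
$\varepsilon$, and the fluid evolves by
\begin{equation}\label{E:div}
\partial_\alpha\cT^{\alpha\beta}=0.
\end{equation}
Greek indices run over $0,\dots,3$, Latin indices over $1,2,3$, and the
summation convention is in force. The spatial part $\vec u=(u^1,u^2,u^3)$
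determines $u$ through $u^0=(1+|\vec u|^2)^{1/2}$, so data are prescribed for
$\vec u$ only.

We prove the following result, which is the main theorem of Bemfica, Disconzi,
Rodriguez, and Shao \cite{BDRS}. There $\eta$ is assumed analytic; here
smoothness is enough.

\begin{theorem}\label{T:main}
Suppose that $\eta:(0,\infty)\to(0,\infty)$ is smooth and that $\chi=a_1\eta$,
$\lambda=a_2\eta$ for constants
\begin{equation}\label{E:hyp}
a_1>4,\qquad a_2\ge\frac{3a_1}{a_1-1}.
\end{equation}
Fix a real number $r>7/2$ and data
\[
(\varepsilon_{(0)},u_{(0)})\in H^r(\bT^3,\bR\times\bR^3),\qquad
(\varepsilon_{(1)},u_{(1)})\in H^{r-1}(\bT^3,\bR\times\bR^3),
\]
with $\inf\varepsilon_{(0)}>0$. For some $T>0$, equations \eqref{E:unit} and
\eqref{E:div} have exactly one solution
\[
(\varepsilon,u)\in C^0([0,T),H^r)\cap C^1([0,T),H^{r-1})\cap C^2([0,T),H^{r-2})
\]
such that $(\varepsilon,\vec u)=(\varepsilon_{(0)},u_{(0)})$ and
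$\partial_t(\varepsilon,\vec u)=(\varepsilon_{(1)},u_{(1)})$ at $t=0$.
\end{theorem}

Solutions were first constructed in Gevrey spaces \cite{BDN,Gevrey}. The proof
in \cite{BDRS} diagonalizes a $30\times30$ first-order system, derives energy
estimates from a calculus of pseudodifferential operators with rough symbols,
and returns to \eqref{E:div} by approximating with Gevrey solutions. This
approach was extended to other fluids in \cite{BDG,BDN2}, and a general theorem
for strongly hyperbolic systems was given in \cite{DS}. The constraints created
by first-order reductions are studied in \cite{FR,Patel}, and \cite{Patel} also
proves well-posedness through a reduction to strictly hyperbolic systems. The
most direct earlier route that we know is that of Freist\"uhler and Sroczinski
\cite{FS}. They compute the characteristic roots of the second-order system and
their multiplicities, deduce that a frequency-dependent symmetrizer exists, and
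appeal to the paradifferential theory of such systems in \cite{Taylor}. They
also point out that the model is not of the second-order symmetric type of
Hughes, Kato, and Marsden \cite{HKM}.

Our observation is that the equations nevertheless have a symmetrizer that does
not depend on the frequency, and that it can be written down by hand. In the
rest frame, the principal part yields a wave equation for the temperature
coupled to a Maxwell-like system for $A$, $Q$, and the vorticity
(Section \ref{S:rest}). The energy of this system is a sum of squares, and
\eqref{E:hyp} is just what makes it positive and at least as large as its flux.
This leads to a symmetric hyperbolic system for the fluid variables and their
first derivatives (Section \ref{S:sym}), whose constraints propagate by an
$L^2$ estimate (Section \ref{S:exist}). Apart from standard facts about Sobolev
spaces, we quote only the classical existence theorem for symmetric hyperbolic
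systems, Theorem \ref{T:Kato}.

Some of the ingredients have precedents. Gundlach and Mart\'in-Garc\'ia
\cite{GMG} proved that a constant-coefficient second-order system has a positive
conserved energy if and only if it has a symmetric hyperbolic reduction, and
Corollary \ref{C:identity} is a form of one direction of their result. They
propagate the constraints by Fourier transform. Since our coefficients vary, we
estimate the distance to the constraint set instead, as in Nagumo's invariance
argument for ordinary differential equations. Quadratic currents for some
linearized first-order fluid models are constructed in \cite{GASN}, and a
symmetric form of the sound modes of the present model, linearized about
equilibrium at rest, appears in \cite[\S7.3.1]{Serantes}. Finally, adding a null
Lagrangian to an energy to make it pointwise positive is a familiar device from
elasticity.

\section{The equations in the rest frame}\label{S:rest}

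We work with the unconstrained unknown $U=(\log\theta,\vec u)\in\bR^4$ and write
$\partial U=(\partial_tU,\partial_1U,\partial_2U,\partial_3U)\in\bR^{16}$. The
viscous part of \eqref{E:T},
\[
\cV^{\alpha\beta}=\cT^{\alpha\beta}
-\varepsilon\bigl(u^\alpha u^\beta+\tfrac13\Pi^{\alpha\beta}\bigr),
\]
is linear in $\partial U$. Thus
$\cV^{\alpha\beta}=\eta\,N^{\alpha\beta\mu}(U)\partial_\mu U$, where the row
vectors $N^{\alpha\beta\mu}$ are smooth functions on $\bR^4$. After division by
$\eta$, equation \eqref{E:div} reads
\begin{equation}\label{E:second}
L_UU=F(U,\partial U),\qquad\text{where}\quad
(L_zV)^\beta:=N^{\alpha\beta\mu}(z)\,\partial_\alpha\partial_\mu V .
\end{equation}
The function $F:\bR^4\times\bR^{16}\to\bR^4$ is smooth, and its form will play no
role.

We now freeze a state $z\in\bR^4$, with constant four-velocity $u$, and consider
a smooth solution $V=(\varphi,V^1,V^2,V^3)$ of $L_zV=0$ on $\bR^{1+3}$. The
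vector field
\[
w=(u_iV^i/u^0,\,V^1,V^2,V^3)
\]
is orthogonal to $u$. Because a variable four-velocity satisfies
$\partial_\mu u^0=u_i\partial_\mu u^i/u^0$, the tensor
$N^{\alpha\beta\mu}(z)\partial_\mu V$ is obtained from $\cV^{\alpha\beta}/\eta$
by replacing $\theta^{-1}\partial\theta$ with $\partial\varphi$ and $\partial u$
with $\partial w$. The equation $L_zV=0$ says that this tensor is divergence
free, and we may express this in any inertial frame.

Choose the rest frame coordinates $(\tau,y)$ given by the standard boost,
\begin{equation}\label{E:boost}
t=u^0\tau+\vec u\cdot y,\qquad
\vec x=\vec u\,\tau+y+\frac{\vec u\cdot y}{1+u^0}\,\vec u .
\end{equation}
Then $u=\partial_\tau$, and $w$ is identified with its three $y$-components. A dot
over a letter stands for $\partial_\tau$, while $\nabla$, $\dv$, $\curl$, and
$\Delta$ act in $y$. Note that
\begin{equation}\label{E:iso}
\partial V\longmapsto(\dot\varphi,\nabla\varphi,\dot w,\nabla w)
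\end{equation}
is a linear isomorphism of $\bR^{16}$ that depends smoothly on $z$. Set
\begin{equation}\label{E:AQ}
\sA=a_1(3\dot\varphi+\dv w),\qquad
\sQ=a_2(\nabla\varphi+\dot w),\qquad
\omega=\curl w .
\end{equation}
The $\tau\tau$, $\tau i$, and $ij$ components of the tensor above are $\sA$,
$\sQ_i$, and
\[
\tfrac13\sA\,\delta_{ij}-\nabla_iw_j-\nabla_jw_i+\tfrac23\delta_{ij}\dv w .
\]
Since $\Delta w=\nabla\dv w-\curl\omega$, the equation $L_zV=0$ becomes
\begin{equation}\label{E:frozen}
\dot\sA+\dv\sQ=0,\qquad
\dot\sQ+\tfrac13\nabla\sA-\tfrac43\nabla\dv w+\curl\omega=0 .
\end{equation}
Introduce the constants
\[
b=\frac13\Bigl(1-\frac4{a_1}\Bigr),\qquad c=\frac1{a_1}+\frac1{a_2}.
\]
Then
\begin{subequations}\label{E:sys}
\begin{align}
\dot\sA+\dv\sQ&=0,\label{E:sysa}\\
\dot\sQ+\nabla(b\sA+4\dot\varphi)+\curl\omega&=0,\label{E:sysb}\\
3\ddot\varphi-\Delta\varphi+c\dv\sQ&=0,\label{E:sysc}\\
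a_2\dot\omega-\curl\sQ&=0.\label{E:sysd}
\end{align}
\end{subequations}
Indeed, the first two equations are \eqref{E:frozen} with
$\dv w=\sA/a_1-3\dot\varphi$ substituted. The third follows from \eqref{E:sysa}
and the identity $3\ddot\varphi-\Delta\varphi=\dot\sA/a_1-\dv\sQ/a_2$, which is
read off from \eqref{E:AQ}. The fourth is the curl of the definition of $\sQ$.

\section{Symmetrization}\label{S:sym}

In this section we construct a positive energy current for $L_z$ and use it to
write $L_z$ in symmetric first-order form.

\begin{proposition}\label{P:current}
Assume \eqref{E:hyp}. There are symmetric $16\times16$ matrices $S^\mu(z)$,
smooth in $z\in\bR^4$, with the following properties.
\begin{enumerate}
\item[(i)] For each fixed $z$ and each smooth solution of $L_zV=0$, the current
$J^\mu=\partial V\cdot S^\mu(z)\,\partial V$ satisfies $\partial_\mu J^\mu=0$.
\item[(ii)] $S^0(z)$ is positive definite for every $z$.
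\end{enumerate}
\end{proposition}

\begin{remark}
Since $b+2c=\frac13+\frac23\bigl(\frac1{a_1}+\frac3{a_2}\bigr)$, assumption
\eqref{E:hyp} says that
\begin{equation}\label{E:bc}
b>0\qquad\text{and}\qquad b+2c\le1 .
\end{equation}
It also gives $a_2>3$.
\end{remark}

\begin{proof}
Multiply the four equations \eqref{E:sys} by $2b\sA$, $2\sQ$, $8\dot\varphi/c$,
and $2\omega$, respectively, and add. Using
$\dv(\omega\times\sQ)=\sQ\cdot\curl\omega-\omega\cdot\curl\sQ$, we get
$\dot e+\dv f=0$, where
\begin{align*}
e&=b\sA^2+|\sQ|^2+\frac4c\bigl(3\dot\varphi^2+|\nabla\varphi|^2\bigr)
   +a_2|\omega|^2,\\
f&=2(b\sA+4\dot\varphi)\sQ+2\,\omega\times\sQ
   -\frac8c\,\dot\varphi\,\nabla\varphi .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{E:bc},
\[
(b\sA+4\dot\varphi)^2\le(b+2c)\Bigl(b\sA^2+\frac8c\dot\varphi^2\Bigr)
\le b\sA^2+\frac8c\dot\varphi^2 .
\]
If $n\in\bR^3$ is a unit vector, then $n$ is orthogonal to $n\times\omega$, and so
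\begin{align*}
f\cdot n&=2\sQ\cdot\bigl((b\sA+4\dot\varphi)n+n\times\omega\bigr)
   -\frac8c\,\dot\varphi\;n\cdot\nabla\varphi\\
&\le|\sQ|^2+(b\sA+4\dot\varphi)^2+|\omega|^2
   +\frac4c\bigl(\dot\varphi^2+|\nabla\varphi|^2\bigr)\le e .
\end{align*}
Hence
\begin{equation}\label{E:dominant}
|f|\le e .
\end{equation}

By \eqref{E:AQ}, $e$ controls the squares of $\dot\varphi$, $\nabla\varphi$,
$\dot w$, $\dv w$, and $\omega$. It does not control the shear, for which we use
the null Lagrangian $m$ and its flux $h$:
\begin{align*}
m&=\nabla_iw_j\nabla_jw_i-(\dv w)^2=|\nabla w|^2-|\omega|^2-(\dv w)^2,\\
h&=2(\dv w)\,\dot w-2(\dot w\cdot\nabla)w .
\end{align*}
For any smooth $w$,
\[
\dot m=2\nabla_i\dot w_j\nabla_jw_i-2\dv w\,\dv\dot w=-\dv h .
\]
Moreover, $|h|\le\frac12|\nabla w|^2+3|\dot w|^2+(\dv w)^2$. Consequently there is
a constant $K=K(a_1,a_2)>0$ such that
\begin{equation}\label{E:shear}
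m-|h|\ge\tfrac12|\nabla w|^2-Ke .
\end{equation}

Define
\[
J=(e+\kappa m)\,\partial_\tau+(f_i+\kappa h_i)\,\partial_{y^i},
\qquad \kappa=\frac1{4K(u^0)^2}.
\]
As $z$ is frozen, $\kappa$ is a constant, and $J$ is divergence free. By
\eqref{E:boost} and \eqref{E:iso}, the components $J^\mu$ in the original
coordinates are quadratic forms in $\partial V$ with coefficients smooth in $z$.
Let $S^\mu(z)$ be their symmetric matrices. Then (i) holds.

Inequalities \eqref{E:dominant} and \eqref{E:shear} are algebraic, so they hold
for all values of $\partial V\in\bR^{16}$. Combining them with \eqref{E:boost} and
$u^0-|\vec u|=(u^0+|\vec u|)^{-1}\ge(2u^0)^{-1}$, we find
\begin{align*}
J^0&=u^0(e+\kappa m)+\vec u\cdot(f+\kappa h)\\
&\ge(u^0-|\vec u|)\,e+\kappa u^0(m-|h|)
\ \ge\ \frac1{4u^0}\Bigl(e+\frac1{2K}|\nabla w|^2\Bigr).
\end{align*}
The last expression vanishes only if $\dot\varphi$, $\nabla\varphi$, $\dot w$, and
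$\nabla w$ all vanish, that is, only if $\partial V=0$. This proves (ii).
\end{proof}

Put $M^i=(S^0)^{-1}S^i$, and let the $4\times4$ matrix $P(z)$ be the coefficient of
$\partial_t^2$ in $L_z$.

\begin{corollary}\label{C:identity}
The matrix $P(z)$ is invertible, and for every $z$ and every $V$,
\begin{equation}\label{E:identity}
\partial_t(\partial V)+M^i(z)\,\partial_i(\partial V)
=\bigl(P(z)^{-1}L_zV,\,0,\,0,\,0\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Both sides are linear expressions in the second derivatives of $V$ at a point, so
it is enough to consider quadratic polynomials $V$. Suppose first that $L_zV=0$.
Proposition \ref{P:current}(i) gives
$\partial V\cdot S^\mu\partial_\mu(\partial V)=0$. Adding a linear polynomial to
$V$ shifts $\partial V$ by an arbitrary constant and changes no second
derivative. Therefore $S^\mu\partial_\mu(\partial V)=0$, and the left side of
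\eqref{E:identity} vanishes.

For $V=\frac12t^2\zeta$ with $\zeta\in\bR^4$, we have $L_zV=P\zeta$, and the left
side of \eqref{E:identity} is $(\zeta,0,0,0)$. So $P\zeta=0$ forces $\zeta=0$, and
$P$ is invertible. For a general quadratic $V$, take $\zeta=P^{-1}L_zV$ and apply
the first step to $V-\frac12t^2\zeta$.
\end{proof}

Being algebraic, \eqref{E:identity} remains true when $z$ varies from point to
point, and it holds almost everywhere when the second derivatives of $V$ are only
in $L^2_{\mathrm{loc}}$. In particular, taking $V=\psi(\vec x)+t\pi(\vec x)$ at
$t=0$, we obtain
\begin{equation}\label{E:tangent}
M^i\partial_iG=(\,*\,,-\partial_1\pi,-\partial_2\pi,-\partial_3\pi)
\qquad\text{for}\quad G=(\pi,\partial_1\psi,\partial_2\psi,\partial_3\psi),
\end{equation}
where $*$ denotes an entry whose value is not needed. By density this holds for
all $\pi\in H^1(\bT^3,\bR^4)$ and $\psi\in H^2(\bT^3,\bR^4)$.

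\section{Local existence and uniqueness}\label{S:exist}

\subsection{Preliminaries}
We use the classical theorem on symmetric hyperbolic systems, which goes back to
Friedrichs \cite{Friedrichs} and Kato \cite{Kato}. See \cite[Chapter 2]{Majda},
and \cite[\S\S5.1--5.2]{Taylor} for the periodic case with a real Sobolev
exponent.

\begin{theorem}\label{T:Kato}
Let $\cA^\mu(Y)$ be symmetric $k\times k$ matrices and $\cB(Y)$ a vector in
$\bR^k$, all smooth in $Y\in\bR^k$, with $\cA^0(Y)$ positive definite. If $s>5/2$
and $Y_{(0)}\in H^s(\bT^3,\bR^k)$, then
\[
\cA^\mu(Y)\,\partial_\mu Y=\cB(Y),\qquad Y(0)=Y_{(0)},
\]
has a solution $Y\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$ for some $T>0$. Two
solutions in this class agree on their common interval of definition.
\end{theorem}

The theorem is sometimes stated with $\cA^0$ uniformly positive. That version
implies this one, upon modifying the coefficients outside a large ball.

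Let $\bE=\bigcap_{j=0}^2C^j([0,T],H^{r-j})$. Since $r-2>3/2$, the space $H^{r-2}$
is an algebra of continuous functions. By the chain rule and Moser's composition
estimate, $\bE$ is preserved under composition with smooth functions. For the
same reason, the data in Theorem \ref{T:main} correspond to
\[
U_{(0)}=\Bigl(\frac14\log\frac{\varepsilon_{(0)}}{\varepsilon_0},\,u_{(0)}\Bigr)
\in H^r,\qquad
U_{(1)}=\Bigl(\frac{\varepsilon_{(1)}}{4\varepsilon_{(0)}},\,u_{(1)}\Bigr)
\in H^{r-1}.
\]
It therefore suffices to prove existence and uniqueness in $\bE$ for
\eqref{E:second} with $U(0)=U_{(0)}$ and $\partial_tU(0)=U_{(1)}$.

\subsection{The symmetric system}
For $U\in\bR^4$ and $W=(W_0,W_1,W_2,W_3)\in(\bR^4)^4$, consider
\begin{subequations}\label{E:first}
\begin{align}
\partial_tU&=W_0,\label{E:firsta}\\
\partial_tW+M^i(U)\,\partial_iW&=\bigl(P(U)^{-1}F(U,W),\,0,\,0,\,0\bigr),
\label{E:firstb}
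\end{align}
\end{subequations}
with the data
\[
U(0)=U_{(0)},\qquad
W(0)=(U_{(1)},\partial_1U_{(0)},\partial_2U_{(0)},\partial_3U_{(0)}).
\]
Multiplying \eqref{E:firstb} by $S^0(U)$ puts the system in the form of Theorem
\ref{T:Kato}, with $\cA^0=\operatorname{diag}(I_4,S^0)$ and
$\cA^i=\operatorname{diag}(0,S^i)$. The data lie in $H^{r-1}$ and $r-1>5/2$, so
for some $T>0$ there is a unique solution
\begin{equation}\label{E:reg}
(U,W)\in C^0([0,T],H^{r-1})\cap C^1([0,T],H^{r-2})\subset C^1([0,T]\times\bT^3).
\end{equation}

\subsection{Propagation of the constraints}
Let
\[
\cG=\bigl\{(\pi,\partial_1\psi,\partial_2\psi,\partial_3\psi):
\pi\in L^2(\bT^3,\bR^4),\ \psi\in H^1(\bT^3,\bR^4)\bigr\}.
\]
This subspace of $L^2(\bT^3,\bR^{16})$ is invariant under translations, and it is
closed by Poincar\'e's inequality.

\begin{proposition}\label{P:constraint}
The solution \eqref{E:reg} satisfies $W(t)\in\cG$ for all $t\in[0,T]$.
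\end{proposition}

\begin{proof}
Write $S^\mu$ for $S^\mu(U)$. These matrices are $C^1$ on $[0,T]\times\bT^3$, and
$S^0\ge c_0I$ there for some $c_0>0$. Consider the squared distance from $W(t)$ to
$\cG$ in the energy norm,
\[
\rho(t)=\min_{G\in\cG}\int_{\bT^3}(W(t)-G)\cdot S^0(t)\,(W(t)-G)\,dx .
\]
Then $\rho(0)=0$. Also $\rho$ is continuous, because $W$ and $S^0$ are uniformly
continuous and $S^0\ge c_0I$. Fix $t<T$, let $G$ be the minimizer at time $t$, and
put $R=W(t)-G$. By minimality,
\begin{equation}\label{E:orth}
S^0R\perp\cG\quad\text{in }L^2 .
\end{equation}

We first show that $G\in H^1$, using difference quotients. For $\xi\in\bR^3$ let
$Dv=v(\cdot+\xi)-v$. By \eqref{E:orth} and translation invariance,
\[
D(S^0R)=S^0(DW-DG)+(DS^0)\,R(\cdot+\xi)
\]
is orthogonal to $DG\in\cG$. Since $W$ and $S^0$ are $C^1$, this gives
\[
c_0\|DG\|_{L^2}^2\le\int DG\cdot\bigl(S^0DW+(DS^0)R(\cdot+\xi)\bigr)\,dx
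\le C|\xi|\,\|DG\|_{L^2},
\]
with $C$ independent of $\xi$. Hence $G$ and $R$ belong to $H^1$.

By \eqref{E:tangent}, $M^i\partial_iG\in\cG$. The right side of \eqref{E:firstb}
is in $\cG$ as well. So at time $t$,
\[
\partial_tW+M^i\partial_iR\in\cG ,
\]
and \eqref{E:orth} and the symmetry of $S^i$ yield
\[
2\int R\cdot S^0\partial_tW\,dx=-2\int R\cdot S^i\partial_iR\,dx
=\int R\cdot(\partial_iS^i)R\,dx .
\]
Using the same $G$ as a competitor in the definition of $\rho(t')$ for $t'>t$, we
conclude that
\begin{align*}
\limsup_{t'\downarrow t}\frac{\rho(t')-\rho(t)}{t'-t}
&\le\int\bigl(R\cdot(\partial_tS^0)R+2R\cdot S^0\partial_tW\bigr)\,dx\\
&=\int R\cdot(\partial_\mu S^\mu)R\,dx\le C_1\rho(t),
\end{align*}
where $C_1=c_0^{-1}\sup_{[0,T]\times\bT^3}|\partial_\mu S^\mu|$. The continuous
function $\exp(-C_1t)\rho(t)$ thus has nonpositive upper right derivative, so it is
nonincreasing. Therefore $\rho\equiv0$.
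\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T:main}}
By Proposition \ref{P:constraint}, we may apply \eqref{E:tangent} with $G=W(t)$.
The last three blocks of \eqref{E:firstb} then read
\[
\partial_tW_i=\partial_iW_0=\partial_i\partial_tU .
\]
So $W_i-\partial_iU$ is independent of $t$, and it vanishes at $t=0$. Together with
\eqref{E:firsta}, this shows that $W=\partial U$, and \eqref{E:reg} gives
$U\in\bE$. Comparing \eqref{E:firstb} with \eqref{E:identity} for $V=U$ and
$z=U(t,\vec x)$, we get $L_UU=F(U,\partial U)$. Thus $U$ solves \eqref{E:second}
with the prescribed data.

Conversely, let $U$ be any solution of \eqref{E:second} with these data that
belongs to $\bE$ on some interval $[0,T']$. By \eqref{E:identity}, the pair
$(U,\partial U)$ solves \eqref{E:first}, and it lies in the class \eqref{E:reg} on
that interval. Uniqueness now follows from Theorem \ref{T:Kato}. \qed

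\end{document}
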